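\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\renewcommand{\O}{\mathcal{O}}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremMain}{Theorem \ref{Main}}
\newtheorem*{corollarySpheres}{Corollary \ref{Spheres}}
\newtheorem*{corollaryThree}{Corollary \ref{Three}}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}

\begin{document}

\title{Closed orbits of transversal flows on Cauchy-Riemann manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

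\begin{abstract}
Let $X$ be a compact CR manifold of dimension $4k+1$ with a transversal CR action of $\R$.
We prove that the action has a closed orbit whenever the Kervaire semicharacteristic of $X$ is odd.
Nothing is assumed about the Levi form, and the action need not preserve a metric.
In particular, the Seifert conjecture holds for all normal almost contact structures on $S^5, S^9, S^{13},\dots$.
The proof combines a trace formula for a family of elliptic complexes with Poincar\'e duality.
For nondegenerate flows, the same formula gives at least three closed orbits if $k\geq 1$.
\end{abstract}

\maketitle

\section*{Introduction}

Seifert asked whether every nowhere vanishing vector field on $S^3$ has a closed orbit \cite{Seifert}.
For smooth vector fields the answer is negative on every odd-dimensional sphere other than the circle, by work of Wilson \cite{Wilson} and Kuperberg \cite{Kuperberg}.
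This leaves the problem of deciding which invariant geometric structures force a closed orbit to exist.
For contact forms, this is the Weinstein conjecture \cite{Weinstein}.

We study the problem for an invariant CR structure.
Thus $X$ is a compact CR manifold of hypersurface type, and $T$ is a vector field which is transversal to the complex tangent spaces and whose flow consists of CR automorphisms.
Such a pair is the same as a \emph{normal almost contact structure}.
It determines a complex structure on $X\times\R$ for which the flow extends to a holomorphic action of $\C$, see \cite{Manjarin}, \cite{Morimoto}.

On $S^3$ there is always a closed orbit, by the classification of transversely holomorphic flows due to Brunella \cite{Brunella} and Ghys \cite{Ghys}.
In higher dimensions, the results known to us need further hypotheses.
If $X$ is strongly pseudoconvex of dimension $2n+1$, then it is Sasakian and the flow lies in a compact torus. In this case there are at least $n+1$ closed orbits, by a theorem of Rukimbira \cite{Rukimbira}, see also Ornea and Verbitsky \cite{OV}.
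In a related direction, the theorem of Douady and Ito \cite{Ito} treats holomorphic vector fields which are defined on a ball and transversal to its boundary.
In our situation there need not be a contact form, an invariant metric or a filling.

We show that in dimension $4k+1$ a condition on the Betti numbers is enough. Denote by
\[
\kappa(X):=\sum_j b_{2j}(X) \mod 2
\]
the real Kervaire semicharacteristic.

\begin{theoremMain}
Let $X$ be a compact CR manifold of dimension $4k+1$ with $\kappa(X)=1$.
Then every transversal CR action of $\R$ on $X$ has a closed orbit.
\end{theoremMain}

This may be compared with Atiyah's theorem that $\kappa(X)=0$ if $X$ carries two pointwise independent vector fields \cite{Atiyah}.
Examples in Section \ref{SectionDuality} show that the hypothesis on $\kappa(X)$ cannot be dropped and that there may be only one closed orbit.

\begin{corollarySpheres}
Let $X$ be a rational homology sphere of dimension $4k+1$, or a compact simply connected $5$-manifold with even second Betti number.
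Then every normal almost contact structure on $X$ has a closed orbit, and the associated complex manifold $X\times S^1$ contains an elliptic curve.
\end{corollarySpheres}

In Section \ref{SectionComplexes} we attach to $X$ elliptic complexes depending on a parameter $\lambda\in\C$, together with integers $m_p$ which measure their failure to be exact at $\lambda=0$.
In Section \ref{SectionTraces} we prove that the $m_p$ vanish if there is no closed orbit, by localising a parametrix in the manner of Atiyah and Bott \cite{AB}.
In Section \ref{SectionDuality} we show that the middle one of these integers has the parity of $\kappa(X)$.
The algebra there is modelled on Milnor's duality for infinite cyclic coverings \cite{Milnor} and on the rank argument of Lusztig, Milnor and Peterson \cite{LMP}.
The idea of comparing a dynamical zeta function at $\lambda=0$ with topology is familiar from hyperbolic dynamics, see Fried \cite{Fried} and Dyatlov and Zworski \cite{DZzero}.

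In Section \ref{SectionCounting} we combine these results with Guillemin's trace formula to count orbits.

\begin{corollaryThree}
In the situation of Theorem \ref{Main}, assume that $k\geq 1$ and that the flow is nondegenerate.
Then there are at least three closed orbits, and their number is odd or infinite.
\end{corollaryThree}

The weighted Hopf flows on $S^5$ attain this bound.
Our argument does not decide whether closed orbits exist on $S^{4k+3}$ for $k\geq1$.
Nor does it cover transversely holomorphic flows which preserve no CR structure.

\section{Twisted Complexes}\label{SectionComplexes}

Let $X$ be a compact smooth manifold without boundary, of dimension $2n+1$.
A CR structure is an involutive subbundle $T^{1,0}X\subset\C TX$ of rank $n$ which meets its conjugate $T^{0,1}X$ only in the zero section.

\begin{definition}
A flow $\varphi_t$ with generator $T$ is a \textbf{transversal CR action} of $\R$ if every $\varphi_t$ preserves $T^{1,0}X$ and
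\[
\C TX=\C T\oplus T^{1,0}X\oplus T^{0,1}X .
\]
A number $t>0$ is a \textbf{period} if $\varphi_t$ has a fixed point.
\end{definition}

We fix such an action. Together with the CR structure, it orients $X$.
Let $\eta$ be the real $1$-form with $\eta(T)=1$ which vanishes on $T^{1,0}X\oplus T^{0,1}X$.
We write $e$ for exterior multiplication by $\eta$, $\iota$ for contraction with $T$, and $L$ for the Lie derivative along $T$.
Let $\A^{p,q}$ be the space of smooth forms of type $(p,q)$ which are annihilated by $\iota$.

The bundle $V:=\C T\oplus T^{0,1}X$ is involutive, and $\A^{1,0}$ consists of the $1$-forms vanishing on $V$.
Hence the ideal $I$ generated by $\A^{1,0}$ in the complex de Rham algebra is stable under $d$.
Its powers form a filtration with $I^{n+1}=0$.
For $0\leq p\leq n$ set $E_p:=I^p/I^{p+1}$, and let $D$ be the differential induced by $d$.
We grade $E_p$ by
\[
E_p^q=\A^{p,q}\oplus\eta\wedge\A^{p,q-1},\qquad 0\leq q\leq n+1 .
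\]
The operators $e$, $\iota$ and $\varphi_t^*$ act on $E_p$, and $\varphi_t^*$ commutes with $D$, $e$ and $\iota$.
The \emph{degree} of an operator refers to the grading by $q$, and $[\cdot,\cdot]$ is the graded commutator.
For $\lambda\in\C$ define
\[
D_\lambda:=D-\lambda e .
\]

\begin{lemma}\label{Identities}
The pair $(E_p,D_\lambda)$ is an elliptic complex, and
\[
[D_\lambda,e]=0,\qquad [D_\lambda,\iota]=L-\lambda .
\]
\end{lemma}
\begin{proof}
Let $W,W'$ be sections of $T^{0,1}X$. Then $[W,W']$ and $[T,W]$ are sections of $T^{0,1}X$ as well, so $d\eta(W,W')=d\eta(T,W)=0$.
Thus $d\eta\in I$, which gives $[D,e]=0$.
Since $e^2=0$, we get $[D_\lambda,e]=0$ and $D_\lambda^2=0$.
The last identity follows from Cartan's formula and $[e,\iota]=1$.

The principal symbol of $D_\lambda$ at a real covector $\xi\neq0$ is a nonzero multiple of exterior multiplication by $\xi|_V$.
As $V+\overline V=\C TX$, we have $\xi|_V\neq0$, so the symbol sequence is exact.
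\end{proof}

Fix $p$ and choose a Riemannian metric on $X$. We write $L^2$ for the completion of $E_p$.
The facts on elliptic and pseudodifferential operators which we use can be found in \cite{Shubin}.
The operators $\varphi_t^*$ form a strongly continuous group on $L^2$, so there are $C,c>0$ with $\|\varphi_t^*\|\leq C\exp(c|t|)$.
We define bounded operators of degree $-1$ by
\[
g(\lambda):=
\begin{cases}
-\iota\displaystyle\int_0^\infty \exp(-\lambda t)\,\varphi_t^*\,dt, & \operatorname{Re}\lambda>c,\\[3mm]
\phantom{-}\iota\displaystyle\int_{-\infty}^0 \exp(-\lambda t)\,\varphi_t^*\,dt, & \operatorname{Re}\lambda<-c.
\end{cases}
\]

\begin{lemma}\label{FlowHomotopy}
Let $|\operatorname{Re}\lambda|>c$. Then $[D_\lambda,g(\lambda)]a=a$ in the sense of distributions for every smooth $a$, and the complex $(E_p,D_\lambda)$ is exact.
\end{lemma}
\begin{proof}
By Lemma \ref{Identities} we have
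\[
[D_\lambda,\iota\exp(-\lambda t)\varphi_t^*]\,a=\frac{d}{dt}\big(\exp(-\lambda t)\varphi_t^*a\big).
\]
Integration gives the first claim.
If $D_\lambda a=0$ and $D_\lambda^*a=0$, then $a=D_\lambda g(\lambda)a$ and therefore $\|a\|^2=(g(\lambda)a,D_\lambda^*a)=0$.
The second claim now follows from Hodge theory.
\end{proof}

The homotopy $g(\lambda)$ is tied to the dynamics, but it is not defined near $\lambda=0$.
We construct a second homotopy which is meromorphic on $\C$.
Fix a real number $\sigma>c$. By Lemma \ref{FlowHomotopy} we may define
\[
H:=D_\sigma^*\,(D_\sigma D_\sigma^*+D_\sigma^*D_\sigma)^{-1},\qquad M:=[e,H].
\]
Both are pseudodifferential operators of order $-1$, so $M$ is compact on $L^2$.
We have $[D_\sigma,H]=1$.
The Jacobi identity shows that $M$ commutes with $e$ and with $D_\sigma$, hence with every $D_\lambda$.
Set
\begin{equation}\label{G}
G(\lambda):=[D_\lambda,H]=1-(\lambda-\sigma)M .
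\end{equation}
We call $\lambda$ \textbf{regular} if $G(\lambda)$ is invertible on $L^2$.
The other values form a discrete set, and $G(\lambda)^{-1}$ is meromorphic on $\C$.
Since $M$ has order $-1$, a form $a\in L^2$ is smooth as soon as $G(\lambda)a$ is smooth.
For regular $\lambda$, the operator
\[
h(\lambda):=G(\lambda)^{-1}H
\]
therefore preserves smooth forms and satisfies $[D_\lambda,h(\lambda)]=1$.
Moreover, $h(\lambda)D_\lambda$ and $D_\lambda h(\lambda)$ extend to bounded operators on $L^2$.

Let $F_p$ be the generalised eigenspace of $M$ for the value $-1/\sigma$, which may be zero.
Let $\Pi$ be the Riesz projection onto $F_p$.

\begin{lemma}\label{FiniteModel}
The space $F_p$ is a finite-dimensional graded subspace of $E_p$ which is stable under $D$ and $e$.
The inclusion $(F_p,D)\to(E_p,D)$ induces an isomorphism in cohomology, and the complex $(F_p,e)$ is exact.
\end{lemma}
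\begin{proof}
The operator $M$ is compact, of degree $0$ and of order $-1$. So $F_p$ is finite-dimensional, graded, and consists of smooth forms.
The resolvent of $M$ preserves smooth forms and commutes with $D$ and $e$. The same is then true for $\Pi$.

Thus $E_p=F_p\oplus(1-\Pi)E_p$ as a complex.
On the second summand, the chain map $G(0)=1+\sigma M$ is bijective, and it is null-homotopic by (\ref{G}).
Hence this summand is exact.
On $F_p$ the map $M=[e,\Pi H]$ is bijective and commutes with $e$, so $(F_p,e)$ is exact for the same reason.
\end{proof}

\begin{definition}
The $p$-th \textbf{multiplicity} of the flow is the integer
\[
m_p:=\sum_q(-1)^q\dim e(F_p^q).
\]
\end{definition}

\section{Traces}\label{SectionTraces}

In this section we express $m_p$ as a residue and relate it to the periods of the flow.

For a trace class operator $A$ of degree $0$ on $L^2$, let $\Str A$ be the alternating sum of its traces on the components of degree $q$.
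If $A$ is of trace class and degree $j$, and $B$ is bounded of degree $-j$, then $\Str(AB)=(-1)^j\Str(BA)$.
Set $N:=2n+3$.
A pseudodifferential operator of order at most $1-N$ is of trace class and has a continuous kernel.

\begin{lemma}\label{Cyclic}
Let $\lambda$ be regular.
\begin{enumerate}
\item Let $S$ be a pseudodifferential operator of degree $1$ and order $-N$ with $[D_\lambda,S]=0$.
Let $u$ be a bounded operator of degree $-1$ with $[D_\lambda,u]=0$ on smooth forms.
Then $\Str(Su)=0$.
\item Let $B$ be a smoothing operator of degree $-1$. Then
\[
\Str\big([D_\lambda,B]\,e\,h(\lambda)\big)=-\Str(Be).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Write $h=h(\lambda)$. On smooth forms we have
\[
Su=Su\,(D_\lambda h+hD_\lambda)=(D_\lambda Su)\,h+Su\,(hD_\lambda).
\]
Here $Su$ and $D_\lambda Su$ are of trace class, while $h$ and $hD_\lambda$ are bounded.
Since $h$ is odd and $hD_\lambda$ is even, we get
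\[
\Str\big((D_\lambda Su)h\big)=-\Str\big((hD_\lambda)Su\big)=-\Str\big(Su(hD_\lambda)\big).
\]
This proves (1).

For (2), note that $[D_\lambda,B]e=D_\lambda Be-BeD_\lambda$.
As before, $\Str(D_\lambda Be\,h)=-\Str(Be\,hD_\lambda)$.
The left hand side of (2) is therefore $-\Str(Be[D_\lambda,h])=-\Str(Be)$.
\end{proof}

By a \textbf{parametrix} we mean an operator $P$ of degree $-1$ such that $P-H$ is smoothing.
For a parametrix $P$, set
\[
Q_P(\lambda):=1-[D_\lambda,P]=(\lambda-\sigma)M+[D_\lambda,H-P].
\]
This operator has order $-1$ and commutes with $D_\lambda$. Its $N$-th power is a polynomial
\[
Q_P(\lambda)^N=\sum_{j=0}^N\lambda^jR_{P,j}
\]
whose coefficients have order $-N$. We obtain a meromorphic function on $\C$ by setting
\[
\zeta_P(\lambda):=\Str\big(Q_P(\lambda)^N e\,h(\lambda)\big).
\]

\begin{proposition}\label{Residue}
For every parametrix $P$, the difference $\zeta_P-\zeta_H$ is a polynomial, and the residue of $\zeta_P$ at $0$ is $m_p$.
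\end{proposition}
\begin{proof}
We have $Q_P-Q_H=[D_\lambda,H-P]$. Hence
\[
Q_P^N-Q_H^N=[D_\lambda,B(\lambda)],\qquad B(\lambda):=\sum_{i+j=N-1}Q_P^i\,(H-P)\,Q_H^j .
\]
The operator $B(\lambda)$ is a polynomial in $\lambda$ with smoothing coefficients.
Lemma \ref{Cyclic} (2) gives $\zeta_P-\zeta_H=-\Str(B(\lambda)e)$, which is a polynomial.

It remains to compute the residue for $P=H$. Since $M$ commutes with $e$, we have
\[
\zeta_H(\lambda)=(\lambda-\sigma)^N\Str\big(M^NG(\lambda)^{-1}eH\big).
\]
The operator in brackets takes values in the closed subspace $W:=eL^2=\ker e$, so its supertrace can be computed on $W$.
On $W$ we have $eH=M$. Therefore
\[
\zeta_H(\lambda)=(\lambda-\sigma)^N\Str\big(M^{N+1}G(\lambda)^{-1}|_W\big).
\]
Decompose $W=eF_p\oplus(W\cap\ker\Pi)$.
The second summand contributes a function which is holomorphic near $0$.
On $eF_p$, the only eigenvalue of $M$ is $-1/\sigma$, and the only eigenvalue of $G(\lambda)$ is $\lambda/\sigma$.
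Because $e$ raises the degree by one, the identity of $eF_p$ has supertrace $-m_p$.
The first summand thus contributes $m_p(1-\lambda/\sigma)^N/\lambda$.
\end{proof}

We now replace $h(\lambda)$ by the homotopy coming from the flow.
Apply Lemma \ref{Cyclic} (1) to $S=Q_P(\lambda)^Ne$ and $u=h(\lambda)-g(\lambda)$. This gives
\begin{equation}\label{ZetaFlow}
\zeta_P(\lambda)=\Str\big(Q_P(\lambda)^Ne\,g(\lambda)\big),\qquad|\operatorname{Re}\lambda|>c,
\end{equation}
first for regular $\lambda$ and then, by analytic continuation, on both half-planes.
The functions
\[
f_{P,j}(t):=-\Str(R_{P,j}\,e\,\iota\,\varphi_t^*)
\]
are continuous and bounded by a multiple of $\exp(c|t|)$.
For $\operatorname{Re}\lambda>c$, equation (\ref{ZetaFlow}) reads
\[
\zeta_P(\lambda)=\sum_j\lambda^j\int_0^\infty\exp(-\lambda t)f_{P,j}(t)\,dt .
\]
In other words, $\zeta_P$ is the Laplace transform of the distribution
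\[
\theta_P:=\sum_j\Big(\frac{d}{dt}\Big)^j\big(\mathbf 1_{[0,\infty)}f_{P,j}\big).
\]
The Laplace transform is injective, and polynomials correspond to distributions supported at $0$.
By Proposition \ref{Residue}, the restriction of $\theta_P$ to $(0,\infty)$ does not depend on $P$.
We denote this restriction by $\Theta_p$.

\begin{theorem}\label{Vanishing}
The support of $\Theta_p$ consists of periods.
If the flow has no closed orbit, then $m_p=0$ for all $p$.
\end{theorem}
\begin{proof}
Assume that $t_0>0$ is not a period.
As $X$ is compact, there are $\varepsilon>0$ and an open interval $J\subset(0,\infty)$ around $t_0$ such that
\[
\operatorname{dist}(\varphi_t(x),x)>N\varepsilon\qquad\text{for all }x\in X,\ t\in J .
\]
The kernel of $H$ is smooth outside the diagonal.
Multiplying it by a cut-off function, we get a parametrix $P$ whose kernel is supported in $\{\operatorname{dist}\leq\varepsilon\}$.
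Since $D_\lambda$ is a differential operator, the kernel of $Q_P(\lambda)=1-[D_\lambda,P]$ is supported in the same set.
So the continuous kernel $r_j$ of $R_{P,j}\,e\,\iota$ is supported in $\{\operatorname{dist}\leq N\varepsilon\}$.

We have $f_{P,j}(t)=-\Str(\varphi_t^*R_{P,j}\,e\,\iota)$.
This operator is of trace class and has a continuous kernel, so its supertrace is an integral over the diagonal.
The value of its kernel at $(x,x)$ is $r_j(\varphi_t(x),x)$ followed by a linear map of fibres, and this vanishes for $t\in J$.
Hence all $f_{P,j}$ vanish on $J$, and so does $\Theta_p$.

If there is no closed orbit, it follows that $\theta_H$ is supported at $0$.
Then $\zeta_H$ is a polynomial, and $m_p=0$ by Proposition \ref{Residue}.
\end{proof}

\begin{remark}
The parametrix in the proof depends on $t_0$, while $\Theta_p$ does not.
For this reason we need no estimate of how closely a long orbit can return to its starting point.
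\end{remark}

\section{Duality}\label{SectionDuality}

Our next aim is to compare the multiplicities with the Betti numbers of $X$.
We begin with a normal form for the family $D_\lambda$ at $\lambda=0$.

Let $\O:=\C[[\lambda]]$ and consider the complex $F_p\otimes\O$ with differential $\delta:=D-\lambda e$.

\begin{lemma}\label{Lengths}
The cohomology of $F_p\otimes\O$ is finite-dimensional over $\C$, and its Euler characteristic is $-m_p$.
\end{lemma}
\begin{proof}
We first consider the polynomial complex $F_p[\lambda]$. It is the union of the subcomplexes
\[
C_j:=\sum_{0\leq i\leq j}\lambda^iF_p+\lambda^{j+1}eF_p,\qquad j\geq-1 .
\]
For $j\geq0$, the quotient $C_j/C_{j-1}$ is, up to signs, the cone of $e\colon F_p/eF_p\to eF_p$.
This map is an isomorphism by Lemma \ref{FiniteModel}, so the quotient is exact.
Hence $F_p[\lambda]$ has the cohomology of $C_{-1}=eF_p$, whose Euler characteristic is $-m_p$.

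On $F_p$ the operator $M_0:=M+1/\sigma$ is nilpotent.
The chain map $G(\lambda)=\lambda/\sigma-(\lambda-\sigma)M_0$ is null-homotopic by (\ref{G}).
So a power of $\lambda$ annihilates the cohomology of $F_p[\lambda]$, and this cohomology is unchanged by the flat extension $\C[\lambda]\subset\O$.
\end{proof}

The ring $\O$ is a discrete valuation ring.
By Lemma \ref{Lengths} and the theorem on elementary divisors, $F_p\otimes\O$ is a direct sum of two-term complexes
\[
\O\xrightarrow{\ \lambda^r\ }\O,\qquad r\geq0 .
\]
Fix such a decomposition and let $K_p$ be the sum of the summands with $r\geq1$.
Denote by $\nu_{p,q}$ the number of summands of $K_p$ which lie in degrees $q$ and $q+1$, and by $\ell_{p,q}$ the sum of their exponents.
By Lemma \ref{FiniteModel}, reduction modulo $\lambda$ identifies $K_p/\lambda K_p$ with $H^*(E_p,D)$.
Together with Lemma \ref{Lengths}, this gives
\begin{equation}\label{Counts}
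m_p=\sum_q(-1)^q\ell_{p,q},\qquad \dim H^*(E_p,D)=2\sum_q\nu_{p,q}.
\end{equation}

For $a\in E_p^q$ and $b\in E_{n-p}^{n+1-q}$ define
\[
\langle a,b\rangle:=\int_Xa\wedge b ,
\]
and let $|a|=p+q$ be the degree of $a$ as a form.
One of the two forms has even degree, so the pairing is symmetric.
Stokes' theorem and $I^{n+1}=0$ show that, for forms of the appropriate degrees,
\begin{equation}\label{Adjoint}
\langle Da,b\rangle=-(-1)^{|a|}\langle a,Db\rangle,\qquad
\langle ea,b\rangle=(-1)^{|a|}\langle a,eb\rangle .
\end{equation}
The wedge product pairs the underlying vector bundles perfectly.
Thus $(E_{n-p},D)$ is, up to signs, the transpose of the elliptic complex $(E_p,D)$.
By Hodge theory, the induced pairing of $H^q(E_p,D)$ with $H^{n+1-q}(E_{n-p},D)$ is perfect.

\begin{lemma}\label{Symmetry}
We have $\nu_{p,q}=\nu_{n-p,n-q}$ and $\ell_{p,q}=\ell_{n-p,n-q}$. In particular, $m_p=(-1)^nm_{n-p}$.
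If $n=2k$, then $\ell_{k,k}\equiv\nu_{k,k}\pmod2$.
\end{lemma}
\begin{proof}
For $f\in\O$ write $f^\vee(\lambda):=f(-\lambda)$, and extend the pairing by $\langle f_1a,f_2b\rangle:=f_1f_2^\vee\langle a,b\rangle$.
From (\ref{Adjoint}) we get
\begin{equation}\label{Hermitian}
\langle\delta a,b\rangle=-(-1)^{|a|}\langle a,\delta b\rangle,\qquad\langle b,a\rangle=\langle a,b\rangle^\vee .
\end{equation}
The pairing of $K_p$ with $K_{n-p}$ is perfect, because it is perfect modulo $\lambda$.
Up to sign and the involution $\vee$, the map $\delta\colon K_p^q\to K_p^{q+1}$ is therefore the transpose of $\delta\colon K_{n-p}^{n-q}\to K_{n-p}^{n-q+1}$.
The two maps have the same elementary divisors, which proves the first claim.
The relation between the multiplicities follows from (\ref{Counts}).

Now let $n=2k$ and $\nu=\nu_{k,k}$.
For the summands of $K_k$ in degrees $k$ and $k+1$, choose generators $a_i$ and $b_i$ with $\delta a_i=\lambda^{r_i}b_i$, where $1\leq i\leq\nu$.
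The module $K_k^k$ is the direct sum of $\ker\delta$ and the span of the $a_i$.
By (\ref{Hermitian}), every $b_i$ is orthogonal to $\ker\delta$.
Since the $b_i$ are part of a basis of $K_k^{k+1}$ and the pairing is perfect, the matrix $(\langle b_i,a_j\rangle)$ is invertible over $\O$.
Hence
\[
\Delta:=\det\big(\langle\delta a_i,a_j\rangle\big)
\]
vanishes at $0$ to order exactly $\sum_ir_i=\ell_{k,k}$.

The $a_i$ are forms of even degree $2k$, so (\ref{Hermitian}) gives $\langle\delta a_i,a_j\rangle=-\langle\delta a_j,a_i\rangle^\vee$.
It follows that $\Delta(-\lambda)=(-1)^\nu\Delta(\lambda)$.
The order of $\Delta$ therefore has the parity of $\nu$.
\end{proof}

\begin{lemma}\label{Spectral}
If $n=2k$, then
\[
\sum_jb_j(X)\equiv\sum_p\dim H^*(E_p,D)\pmod 4 .
\]
\end{lemma}
\begin{proof}
Let $(\mathcal E_r,d_r)$ be the spectral sequence of the filtration $I^p$.
Its first page is the finite-dimensional space $\bigoplus_pH^*(E_p,D)$, and it converges to $H^*(X,\C)$.
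Recall that
\[
\mathcal E_r^p=Z_r^p\big/\big(Z_{r-1}^{p+1}+dZ_{r-1}^{p-r+1}\big),\qquad Z_r^p=\{a\in I^p\mid da\in I^{p+r}\}.
\]
By Stokes' theorem and $I^{n+1}=0$, the integral $\int_Xa\wedge b$ induces a pairing of $\mathcal E_r^p$ with $\mathcal E_r^{n-p}$.
Summing over $p$, we get a symmetric pairing on $\mathcal E_r$ with
\[
\langle d_ra,b\rangle=-(-1)^{|a|}\langle a,d_rb\rangle .
\]
It is perfect for $r=1$, and hence for all $r\geq1$ by induction.

Consequently, $d_r$ has the same rank on total degree $j$ as on total degree $4k-j$.
On total degree $2k$, its rank is that of the bilinear form $\langle d_ra,b\rangle$.
This form is alternating, so its rank is even.
Thus the total rank of $d_r$ is even.
The claim follows from $\dim\mathcal E_{r+1}=\dim\mathcal E_r-2\operatorname{rank}d_r$.
\end{proof}

\begin{proposition}\label{Parity}
If $n=2k$, then $m_k\equiv\kappa(X)\pmod2$.
\end{proposition}
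\begin{proof}
Poincar\'e duality gives $\sum_jb_j(X)=2\sum_jb_{2j}(X)$.
By Lemma \ref{Spectral} and (\ref{Counts}), we therefore have $\kappa(X)\equiv\sum_{p,q}\nu_{p,q}$ modulo $2$.
The involution $(p,q)\mapsto(n-p,n-q)$ has $(k,k)$ as its only fixed point.
Lemma \ref{Symmetry} now shows
\[
\kappa(X)\equiv\nu_{k,k}\equiv\ell_{k,k}\equiv\sum_q(-1)^q\ell_{k,q}=m_k\pmod 2 .\qedhere
\]
\end{proof}

We can now prove our main result.

\begin{theorem}\label{Main}
Let $X$ be a compact CR manifold of dimension $4k+1$ with $\kappa(X)=1$.
Then every transversal CR action of $\R$ on $X$ has a closed orbit.
\end{theorem}
\begin{proof}
The multiplicity $m_k$ is odd by Proposition \ref{Parity}.
If there were no closed orbit, it would vanish by Theorem \ref{Vanishing}.
\end{proof}

The complex structure on $X\times S^1$ associated with the action has the $(1,0)$-bundle $T^{1,0}X\oplus\C(T-i\partial_s)$, where $s$ is the coordinate on $S^1$.

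\begin{corollary}\label{Spheres}
Let $X$ be a rational homology sphere of dimension $4k+1$, or a compact simply connected $5$-manifold with even second Betti number.
Then every normal almost contact structure on $X$ has a closed orbit, and the associated complex manifold $X\times S^1$ contains an elliptic curve.
\end{corollary}
\begin{proof}
The sum of the even Betti numbers is $1$ in the first case and $1+b_2(X)$ in the second.
So Theorem \ref{Main} gives a closed orbit $\gamma$.
The torus $\gamma\times S^1$ is tangent to $T$ and $\partial_s$, hence it is a complex curve.
\end{proof}

\begin{example}
On a torus of dimension $4k+1$ with $k\geq1$, take a constant vector field $T$ of irrational direction and a constant complex structure on a complementary hyperplane.
This is a transversal CR action without closed orbits.

For $k\geq2$ there are also simply connected examples.
The manifold $S^3\times S^3\times S^{4k-5}$ is a principal bundle over a product of projective spaces, with a $3$-torus as structure group and a connection whose curvature has type $(1,1)$.
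In the Lie algebra $\mathfrak t$ of the torus, choose $T$ of irrational direction.
Choose a complex line $\mathfrak m$ with $\mathfrak t^\C=\C T\oplus\mathfrak m\oplus\overline{\mathfrak m}$.
Then $\mathfrak m$ and the horizontal $(1,0)$-vectors span a CR structure which is preserved by $T$, and $T$ has no closed orbit.
In both cases $\kappa(X)=0$.
\end{example}

\begin{example}
Let $X$ be the mapping torus of the automorphism of $\mathbb P^{2k}$ given by a single unipotent Jordan block.
The suspension flow is a transversal CR action with exactly one closed orbit.
Here $X\cong S^1\times\mathbb P^{2k}$ and $\kappa(X)=1$.
\end{example}

\section{Nondegenerate Flows}\label{SectionCounting}

We now compute $\Theta_p$ under a transversality assumption. In this section $n$ may be even or odd.

Let $\gamma$ be a closed orbit with minimal period $t_\gamma$ and let $x\in\gamma$.
Denote by $A_\gamma$ the automorphism of $T^{1,0}_xX$ induced by $\varphi_{t_\gamma}$.
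Regarded as a real linear map, this is the linearised Poincar\'e map of $\gamma$.

\begin{definition}
The flow is \textbf{nondegenerate} if $\det(1-A_\gamma^j)\neq0$ for all closed orbits $\gamma$ and all $j\geq1$.
\end{definition}

We recall Guillemin's trace formula \cite{Guillemin}, see also \cite[Section 2.4 and Appendix B]{DZ}.
Assume that the flow is nondegenerate. For $\psi\in C_c^\infty((0,\infty))$ set $U_\psi:=\int\psi(t)\varphi_t^*\,dt$.
The wave front set of the kernel of $U_\psi$ does not meet the conormal bundle of the diagonal.
So for every pseudodifferential operator $R$, the kernel of $RU_\psi$ can be restricted to the diagonal and integrated.
The resulting flat trace $\tr^\flat(RU_\psi)$ depends continuously on $R$ in the space $\Psi^1$ of operators of order $1$.
It equals the ordinary trace if $R$ has order $-N$.
On $\A^{p,q}$, the formula reads
\begin{equation}\label{Guillemin}
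\tr^\flat(U_\psi|_{\A^{p,q}})=\sum_\gamma\sum_{j\geq1}t_\gamma\,\psi(jt_\gamma)\,
\frac{\tr\Lambda^pA_\gamma^j\cdot\overline{\tr\Lambda^qA_\gamma^j}}{|\det(1-A_\gamma^j)|^2}.
\end{equation}

\begin{proposition}\label{TraceFormula}
If the flow is nondegenerate, then
\[
\Theta_p(\psi)=\sum_\gamma\sum_{j\geq1}t_\gamma\,\frac{\tr\Lambda^pA_\gamma^j}{\det(1-A_\gamma^j)}\,\psi(jt_\gamma).
\]
\end{proposition}
\begin{proof}
For every parametrix $P$, the definition of $\Theta_p$ gives
\[
\Theta_p(\psi)=-\sum_j(-1)^j\Str\big(R_{P,j}\,e\,\iota\,U_{\psi^{(j)}}\big).
\]
Let $S_\varepsilon$ be smoothing operators of degree $0$ which converge to $1$ in $\Psi^s$ for every $s>0$, for instance Friedrichs mollifiers.
Take $P=H(1-S_\varepsilon)$.
As $\varepsilon\to0$, the coefficients of $[D_\lambda,P]$ tend to $0$ in $\Psi^s$ for every $s>0$.
Hence $R_{P,0}\to1$ and $R_{P,j}\to0$ for $j\geq1$ in $\Psi^1$.

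The operator $e\iota$ is the projection of $E_p^{q+1}$ onto $\eta\wedge\A^{p,q}$.
In the limit we therefore get $\Theta_p(\psi)=\sum_q(-1)^q\tr^\flat(U_\psi|_{\A^{p,q}})$.
The claim follows from (\ref{Guillemin}) and the identity $\sum_q(-1)^q\tr\Lambda^qA=\det(1-A)$.
\end{proof}

\begin{theorem}\label{Count}
Assume that the flow is nondegenerate and has a finite number $r$ of closed orbits. Then
\[
r=\sum_p(-1)^pm_p .
\]
This number is even if $n$ is odd, and congruent to $\kappa(X)$ modulo $2$ if $n$ is even.
If $n\geq1$, then $r\neq1$.
\end{theorem}
\begin{proof}
Write $\zeta^{(p)}$ for the function $\zeta_H$ belonging to $E_p$.
By Proposition \ref{TraceFormula} we have
\[
\sum_p(-1)^p\Theta_p(\psi)=\sum_\gamma\sum_{j\geq1}t_\gamma\,\psi(jt_\gamma).
\]
Taking Laplace transforms, we see that
\[
\sum_p(-1)^p\zeta^{(p)}(\lambda)-\sum_\gamma\frac{t_\gamma}{\exp(\lambda t_\gamma)-1}
\]
is a polynomial.
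Comparing residues at $0$ gives the formula for $r$.
The statements on its parity follow from $m_p=(-1)^nm_{n-p}$ and Proposition \ref{Parity}.

Now let $n\geq1$ and suppose that $\gamma$ is the only closed orbit.
Set $c_j:=1/\det(1-A_\gamma^j)$.
By Proposition \ref{TraceFormula}, there is a polynomial $\pi$ such that, for large $\operatorname{Re}\lambda$,
\[
\zeta^{(0)}(\lambda)-\pi(\lambda)=t_\gamma\,f(\exp(-\lambda t_\gamma)),\qquad f(z):=\sum_{j\geq1}c_jz^j .
\]
The left hand side is meromorphic on $\C$, and it has the period $2\pi i/t_\gamma$ by the identity theorem.
So $f$ extends meromorphically to $\C$.
By (\ref{ZetaFlow}), the function $\zeta^{(0)}$ is holomorphic and of polynomial growth on $\{\operatorname{Re}\lambda<-c-1\}$.
Hence $f$ is bounded by a power of $\log|z|$ near infinity, and it is a rational function without a pole at infinity.

Partial fractions now give $c_j=\sum_iP_i(j)x_i^j$ for $j\geq1$, with polynomials $P_i$ and numbers $x_i\in\C^*$.
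If $w_1,\dots,w_n\in\C^*$ are the eigenvalues of $A_\gamma$, then
\[
\Big(\sum_iP_i(j)x_i^j\Big)\prod_{l=1}^n(1-w_l^j)=1\qquad\text{for all }j\geq1 .
\]
An identity between exponential polynomials which holds for all positive integers holds for all integers.
For $j=0$ it gives $0=1$, a contradiction.
\end{proof}

\begin{corollary}\label{Three}
In the situation of Theorem \ref{Main}, assume that $k\geq 1$ and that the flow is nondegenerate.
Then there are at least three closed orbits, and their number is odd or infinite.
\end{corollary}
\begin{proof}
If the number is finite, then it is odd and different from $1$ by Theorem \ref{Count}.
\end{proof}

\end{document}
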